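\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{egCa}{Example {\rm C1}}
\newtheorem*{egCb}{Example {\rm C2}}
\newtheorem*{egCc}{Example {\rm C3}}
\newtheorem*{egCd}{Example {\rm C4}}
\newtheorem*{egCe}{Example {\rm C5}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbf{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Alt}{\mathfrak{A}_5}
\newcommand{\s}{\sigma}
\newcommand{\rat}{\dashrightarrow}
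\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Am}{Am}

\title[Cremona maps of odd prime order]
{On planar Cremona maps of odd prime order over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elements of odd prime order of $\Bir(\P^2_k)$ are classified up to
conjugation for every field $k$. The field may be imperfect, and the order may
equal the characteristic. There are four explicit families, for which we give
complete invariants. All other elements are birationally rigid automorphisms of
order 3 or 5 of Del Pezzo surfaces of degree at most 3. We describe these by
equations and by a numerical test for rationality. In order 5 we parameterize
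the conjugacy classes over every field and count them over every finite field.
\end{abstract}

\maketitle

\section*{Introduction}

The study of complex planar Cremona maps of prime order goes back to Bertini
and Kantor. Modern proofs of their classification were given by Bayle and
Beauville~\cite{BB} for involutions and by de~Fernex~\cite{dF} for all primes
(see also~\cite{Zh}). The one class left undecided in~\cite{dF} was shown to be
linear by Beauville and Blanc~\cite{BeBl}. As a result, a subgroup of prime
order is determined up to conjugation by its order and by the irrational curve
that it fixes, if any. The theory over $\C$ was later extended to other finite
groups in~\cite{Bl} and~\cite{DI1}.

Less is known over other fields. For a perfect field, Dolgachev and
Iskovskikh~\cite{DI2} determined which primes $n\ge7$ different from the
characteristic occur as orders, and they proved that over $\Q$ all elements of
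order 7 are conjugate. Serre~\cite{Se} bounded the orders of finite subgroups,
and Dolgachev~\cite{Do} studied elements whose order is a power of the
characteristic. Over the reals, subgroups of odd order are treated in~\cite{Ya}
and involutions in~\cite{CMYZ}. Trepalin~\cite{Tr} found minimal actions of
order 3 with finite fixed locus on rational cubic surfaces over non-closed
fields. Automorphisms of smooth Del Pezzo surfaces over algebraically closed
fields of positive characteristic are studied in~\cite{DD} and~\cite{DM}.

Our aim is to remove every hypothesis on the ground field from the
classification in~\cite{dF}, for all odd primes. The fixed curve is then far
from being a complete invariant. Over $\Q$ there are infinitely many classes of
order 3 with finite fixed locus. In characteristic 5 there is a one-parameter
family of classes of order 5 whose fixed curve is rational. Over imperfect
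fields new classes appear even when the field is separably closed and the order
is prime to the characteristic.

As in~\cite{BB} and~\cite{dF}, we pass to automorphisms of surfaces and apply
equivariant Mori theory. Our surfaces are regular but need not be smooth, so we
rely on the rationality theorems of~\cite{BFSZ} and~\cite{BT}, and we work with
the Picard lattice over the ground field. A constraint on its discriminant
leaves a short list of minimal surfaces. In low degree, conjugation is
controlled by the classical method of Segre, Manin and Iskovskikh~\cite{Isk}.
In high degree we reduce to standard models and separate them by two
invariants. One is the Amitsur subgroup of~\cite{BCDP}. The other is a count of
fixed points modulo 2, in the spirit of the symbols of Kontsevich, Pestun and
Tschinkel~\cite{KPT}.

Two limits of the results should be noted. Involutions are not treated. Also,
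the rigid classes of order 3 are identified with isomorphism classes of
explicit hypersurfaces subject to numerical conditions, but we do not count
them over finite fields as we do in order 5.

Section~1 states the results, Theorems~A--E. Sections~2 and~3 collect
conventions, quoted theorems and tools. Theorems~A and~B are proved in
Section~4. Section~5 treats surfaces of degree at least 5, and Section~6
introduces the two invariants. Section~7 completes the proofs of Theorems~C, D
and~E.

\section{The main results}

\subsection{Automorphisms of odd prime order of rational surfaces}

Let $k$ be any field, $p\ge0$ its characteristic, and $n$ an odd prime.
Surfaces are regular, projective and geometrically integral over $k$, and
\emph{rational} means rational over $k$. A \emph{pair} $(X,\s)$ is a surface
with an automorphism of order $n$. Maps of pairs are required to commute with
the given automorphisms. A pair is \emph{minimal} if every birational morphism
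from it to another pair is an isomorphism.

A \emph{Del Pezzo surface} is a surface with $-K_X$ ample and $H^1(\O_X)=0$.
Its degree is $d=K_X^2$. We write $\rho(X)$ for the rank of $\Pic X$,
$\rho(X)^\s$ for the rank of the invariant part, and $\delta(X)$ for the
absolute value of the discriminant of $\Pic X$. The symbol $Y_d$ stands for any
Del Pezzo surface of degree $d$ with $\rho=1$. The blowup of a surface $Y$ at
distinct closed points of degrees $m_1,\dots,m_r$ is written
$Y(m_1,\dots,m_r)$, with exponents for repetitions. The Hirzebruch surfaces are
denoted by $\F_e$.

\begin{thmA}
Let $(X,\s)$ be a minimal rational pair. Then either
\begin{enumerate}
\item[1.] $X$ is $\P^2$, $\F_e$, a quadric $Y_8$, a $Y_6$ or a $Y_5$;
\end{enumerate}
or $X$ is a Del Pezzo surface with $\rho(X)^\s=1$ and one of the following
holds:
\begin{enumerate}
\item[2.] $n=3$, $d=6$ and $X=\F_0(2)$;
\item[3.] $n=5$, $d=5$ and $X=\P^2(1^4)$;
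\item[A1.] $n=3$, $d=3$ and $X$ is $\P^2(1^6)$, $\P^2(3,1^3)$ or $\P^2(3,3)$;
\item[A2.] $n=3$, $d=2$ and $X$ is $\F_0(2,2,2)$, $\F_0(6)$ or $Y_6(2,2)$;
\item[A3.] $n=3$, $d=1$ and $X$ is $\P^2(1^8)$, $\P^2(3,1^5)$ or
$\P^2(3,3,1,1)$;
\item[A4.] $n=5$, $d=1$ and $X$ is $\P^2(1^8)$ or $\P^2(5,1^3)$.
\end{enumerate}
All eleven possibilities in A1--A4 occur over $\Q(e^{2\pi i/15})$.
\end{thmA}

A Del Pezzo surface of degree 3, 2 or 1 is a hypersurface of degree 3, 4 or 6
in $\P^3$, $\P(1,1,1,2)$ or $\P(1,1,2,3)$. We use coordinates $(x,y,z,w)$ in
each case, and put $\tau(x,y)=(y,-x-y)$.

\begin{thmB}
Let $(X,\s)$ be a pair such that $X$ is a Del Pezzo surface of degree $d\le3$
and $\rho(X)^\s=1$. Then $X$ is rational if and only if $X(k)\ne\emptyset$ and
\begin{itemize}
\item $\rho(X)\ge3$ and $\delta(X)$ is odd, when $d=3$;
\item $\rho(X)\ge3$, when $d=2$;
\item $\rho(X)\ge5$ and $\delta(X)$ is odd, when $d=1$.
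\end{itemize}
If so, the pair is as in one of A1--A4. In suitable coordinates, $\s$ is then
induced by a substitution that leaves the equation of $X$ invariant and sends
$(x,y,z,w)$ to one of the following, respectively:
\begin{enumerate}
\item[B1.] $(y,z,x,w)$, $(\tau(x,y),\tau(z,w))$, $(x,y,z,\omega w)$, or, if
$p=3$, $(x,y,z,w+x)$;
\item[B2.] $(y,z,x,w)$, $(x,y,\omega z,w)$, or, if $p=3$, $(x,y,z+x,w)$;
\item[B3.] $(\tau(x,y),z,w)$, $(x,\omega y,z,w)$, $(x,y,\omega z,w)$, or, if
$p=3$, $(x,y,z+q(x,y),w)$ with $q\ne0$ a quadratic form;
\item[B4.] $(x,\zeta y,z,w)$, or, if $p=5$, $(x,y+x,z,w)$.
\end{enumerate}
Here $\omega$ and $\zeta$ are elements of $k^*$ of order 3 and 5. The forms
involving them occur only if such elements exist.
\end{thmB}

\subsection{Birational transformations of odd prime order of $\P^2$}

Let $\zeta$ be a root of the cyclotomic polynomial $\Phi_n$, and put
\[
t=[k(\zeta):k].
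\]
In particular $t=1$ if $n=p$. Each example below is a transformation of order
$n$ of a rational variety, so it defines a conjugacy class in $\Bir(\P^2_k)$.

\begin{egCa}
Let $t\le2$, which is the condition for $\PGL_2(k)$ to contain an element $g$
of order $n$. Take $(x,y)\mapsto(g(x),y)$ on $\P^1\times\P^1$.
\end{egCa}

\begin{egCb}
Let $t=2$, and let $L\not\cong k(\zeta)$ be a quadratic field extension of $k$,
possibly inseparable. Take $(u,v)\mapsto(u,\zeta v)$ on the quadric
\[
Q_L=\{N_{L/k}(u)=N_{k(\zeta)/k}(v)\}\subset\P(L\oplus k(\zeta))=\P^3.
\]
\end{egCb}

\begin{egCc}
Let $t=3$, $4$ or $6$. Let $T$ be the two-dimensional torus split by $k(\zeta)$
such that a generator of $\Gal(k(\zeta)/k)$ acts on the cocharacter lattice $N$
as a rotation of order $t$. It is the complement of a $t$-gon in $\P^2$, in a
$Y_8$ or in a $Y_6$, respectively. The Galois module $N/nN$ is the sum of the
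two faithful characters. Hence the $n$-torsion of $T(k)$ is cyclic of order
$n$, and the group $\Aut(T)$ of rotations, of order 6, 4 or 6, acts faithfully
on it. Take the translation by a point of order $n$.
\end{egCc}

\begin{egCd}
Let $n=3$. Let $S$ be a one-dimensional torus and let $a\in S(k)$ be an element
that is not a cube in $S(k)$. Take $(x,y)\mapsto(y,ax^{-1}y^{-1})$ on
$S\times S$.
\end{egCd}

\begin{egCe}
Take a rational pair as in one of the cases A1--A4.
\end{egCe}

\begin{thmC}
Over any field $k$, every element of odd prime order of $\Bir(\P^2_k)$ is
conjugate to a transformation from exactly one of Examples~C1--C5.
\end{thmC}

\begin{thmD}
The conjugacy classes of elements within each example are as follows.
\begin{enumerate}
\item[D1.] Example~C1 gives a single class.
\item[D2.] In Example~C2, the isomorphism class of the quartic extension
$L(\zeta)/k$ and the element $\zeta+\zeta^{-1}\in k$ form a complete invariant.
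\item[D3.] In Example~C3, two translations are conjugate if and only if they
are in the same $\Aut(T)$-orbit. There are $(n-1)/6$ classes if $t=3,6$, and
$(n-1)/4$ classes if $t=4$.
\item[D4.] In Example~C4, the torus $S$ and the subgroup
$\langle a\rangle\subset S(k)/S(k)^3$ form a complete invariant.
\item[D5.] In Example~C5, two transformations are conjugate if and only if the
pairs are isomorphic.
\end{enumerate}
\end{thmD}

The classes of order 5 in D5 can be listed. Put $P(u)=u^5$ if $p\ne5$, and
$P(u)=u^5-u$ if $p=5$. To each root $\xi\in k$ of $\Phi_5$ we attach in
Section~7 a faithful action of the icosahedral group $\Alt$ on $\P^1_k$. The
set $\Delta$ of points fixed by elements of order 5 consists of 12 rational
points if $p\ne5$, and of 6 if $p=5$.

\begin{thmE}
The conjugacy classes of order 5 in Example~C5 are in bijection with the
disjoint union, over the distinct roots $\xi\in k$ of $\Phi_5$, of the sets
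\[
\bigl(k\setminus P(k)\bigr)\ \sqcup\ \bigl(\P^1(k)\setminus\Delta\bigr)/\Alt .
\]
The two parts correspond to $X=\P^2(5,1^3)$ and $X=\P^2(1^8)$. If $k$ is finite
with $q$ elements, then the total number of conjugacy classes of elements of
order 5 in $\Bir(\P^2_k)$ is
\[
\begin{cases}
(49q-9+20\epsilon_3+15\epsilon_4)/15&\text{if } q\equiv1\pmod5,\\
(49q+75+20\epsilon_3)/60&\text{if } q\equiv0\pmod5,\\
1&\text{otherwise,}
\end{cases}
\]
where $\epsilon_m=\pm1$ if $q\equiv\pm1\pmod m$, and $\epsilon_m=0$ if $q$ is
not prime to $m$.
\end{thmE}

\begin{rmk}
If $k$ is algebraically closed, only Example~C1 and the blowups of rational
points in A1, A3 and A4 remain. For $k=\C$ this is the list of~\cite{dF}
and~\cite{BeBl}.

The list is longer over separably closed fields. Let $k$ be separably closed of
characteristic 2, let $\beta\in k\setminus k^2$, and let $\s$ act by
$z\mapsto\omega z$ on
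\[
X=\{w^2+xyw+xz^3+x^4+\beta y^4=0\}\subset\P(1,1,1,2).
\]
The surface $X_{\bar k}$ has exactly three singular points, of type $A_1$, at
$x=0$, $y=1$, $w=z^3=\sqrt\beta$. A derivation of $k$ that does not kill
$\beta$ shows that $X$ is regular. Thus $\rho(X)=\rho(X_{\bar k})=5$. The curve
$x=0$ is irreducible and the quotient of its complement by $\s$ is
$\mathbb A^2$, so $\rho(X)^\s=1$. By Theorem~B, this is a rational pair as
in~A2.
\end{rmk}

\section{Notation and conventions}

We write $k^s$ for a separable closure of $k$. Degrees and intersection numbers
are computed over $k$. An \emph{exceptional curve} is an integral curve $E$
with $E^2<0$ and $K_X\cdot E<0$. It is a projective line over a finite
extension of $k$, whose degree $m$ we call the degree of $E$. We have
$E^2=K_X\cdot E=-m$, and $m$ divides $D\cdot E$ for every divisor $D$. The
curve $E$ can be blown down to a regular point, and every birational morphism
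of surfaces is a sequence of such blowdowns. The cone and contraction theorems
hold as usual. For these facts see~\cite{Ta} and \cite[Sections~2 and~3]{BFSZ}.

The Picard group of a Del Pezzo surface is a nondegenerate lattice, because by
Riemann--Roch a numerically trivial line bundle has a section. We use the
following three theorems.

\begin{thm}[{\cite[Theorem~C]{BFSZ}}]\label{mfs}
A rational Del Pezzo surface with $\rho=1$ is $\P^2$, a quadric in $\P^3$, a
$Y_6$ or a $Y_5$. A rational surface with $\rho=2$ and a conic bundle structure
is some $\F_e$ or a Del Pezzo surface of degree 5 or 6.
\end{thm}

\begin{thm}[{\cite[Theorem~4.6]{BT}}]\label{bt}
A Del Pezzo surface of degree at least 5 with a rational point is rational.
\end{thm}

\begin{thm}[\cite{HW}, \cite{Re}, applied to $X_{\bar k}$]\label{ring}
The anticanonical ring of a Del Pezzo surface of degree 3, 2 or 1 presents it
as a hypersurface of degree 3, 4 or 6 in $\P^3$, $\P(1,1,1,2)$ or
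$\P(1,1,2,3)$. The equation contains $w^2$ if $d\le2$, and $z^3$ if $d=1$.
\end{thm}

Recall also that a rational surface has a rational point, by the
Lang--Nishimura lemma.

\section{On Del Pezzo surfaces and cyclic actions}

\subsection{Contractions of Del Pezzo surfaces}

\begin{lem}\label{structure}
Let $X$ be a Del Pezzo surface with a rational point. If $K_X^2\le7$, then
$K_X$ is primitive in $\Pic X$. Moreover $X=Y(m_1,\dots,m_r)$ with $r\ge0$, so
that $\delta(X)=\delta(Y)m_1\cdots m_r$, where $Y$ is one of the following:
\begin{itemize}
\item $\P^2$, a quadric $Y_8$, or a $Y_e$ with $e\le6$; here $\delta(Y)=1$, $2$
or $e$;
\item a Del Pezzo surface $B_e$ of degree $e\in\{1,2,4,8\}$ with $\rho=2$ and
two conic bundle structures; here $\delta(Y)$ is a square, $\delta(B_4)=4$, and
$B_8=\F_0$.
\end{itemize}
The surface $X$ is rational if and only if $K_Y^2\ge5$.
\end{lem}

\begin{proof}
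By Riemann--Roch, $D^2+K_X\cdot D$ is even for all $D$. If $K_X=lD$ with $l>1$
and $K_X^2\le7$, then $D^2=1$ and $K_X\cdot D=2$, which is impossible.

Contract exceptional curves as long as possible, and call the result $Y$. No
center of $X\to Y$ is infinitely near to another. Indeed, a point on an
exceptional curve $E$ has degree at least that of $E$, so blowing it up would
give a curve of nonnegative canonical degree.

If $\rho(Y)=1$, apply Theorems~\ref{mfs} and~\ref{bt}. Otherwise each extremal
ray of $Y$ defines a conic bundle over $\P^1$. Then $\rho(Y)=2$, and the two
fiber classes satisfy $F_i^2=0$ and $K_Y\cdot F_i=-2$. With $c=F_1\cdot F_2$ we
get $-K_Y=\frac2c(F_1+F_2)$ and $K_Y^2=8/c$. If $c=1$, the two fibrations give
an isomorphism with $\F_0$. If $c=2$, parity shows that none of $F_1/2$,
$F_2/2$, $(F_1+F_2)/2$ is in $\Pic Y$, so $\delta(Y)=4$. The last assertion
follows from the same two theorems.
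\end{proof}

\begin{lem}\label{blowup}
Let $X$ be a $Y_d$ with $d=5$ or $6$, and let $Z$ be its blowup at $r$ rational
points, where $1\le r\le d-3$. Then $Z$ is a Del Pezzo surface. If $r=1$, the
second extremal contraction of $Z$ presents it as $\P^2(5)$ when $d=5$, and as
$Y_8(3)$ when $d=6$. The contracted curve has class $2A-5E$ or $A-3E$,
respectively, where $A$ is the pullback of $-K_X$ and $E$ is the exceptional
curve of $Z\to X$.
\end{lem}

\begin{proof}
We have $K_Z^2>0$. Suppose that an integral curve $C\sim aA-\sum b_iE_i$ has
$K_Z\cdot C\ge0$. Then $a\ge1$ and $b=\sum b_i\ge ad$. Forgetting some points,
we may assume that all $b_i$ are positive. The number $h^0(\O_C)$ divides each
$b_i=C\cdot E_i$, so it is at most $b/r$. By adjunction,
\[
-2b/r\le C^2+K_Z\cdot C\le da^2-b^2/r-da+b.
\]
Hence $rda(a-1)\ge b(b-r-2)\ge ad(ad-r-2)$. This gives $a(d-r)\le2$, a
contradiction. So $-K_Z$ is ample.

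Let $r=1$. Since $\delta(Z)=d$ is not a square, $Z$ has no conic bundle
structure. So the second ray contracts a curve $aA-bE$ of some degree $m$, with
$a>0$, onto a rational surface $Y$ with $\rho(Y)=1$. We have
\[
m=da-b=b^2-da^2,\qquad K_Y^2=d-1+m,\qquad m\,\delta(Y)=d.
\]
The value $m=1$ would give $(d-1)a=2$. By Theorem~\ref{mfs} the only other
possibilities are $(d,m)=(5,5)$ and $(6,3)$, and they give the stated classes.
\end{proof}

\subsection{Minimal pairs}

Every element of order $n$ of $\Bir(\P^2_k)$ comes from a rational pair. To see
this, normalize a projective model of the invariant field in $k(\P^2)$ and
apply Lipman's canonical resolution~\cite{Li}. Conjugacy classes correspond to
birational classes of pairs. A birational map of pairs factors into blowups and
blowdowns of $\s$-orbits of closed points.

As in \cite[Section~3.4]{dF} and \cite[Section~2]{DI2}, a $K$-negative extremal
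ray of the invariant cone of curves can be contracted equivariantly. The
contraction is a map to a point, a conic bundle, or the blowdown of an orbit of
disjoint exceptional curves.

\begin{lem}\label{minimal}
If $(X,\s)$ is a minimal rational pair, then $X$ is some $\F_e$ or a Del Pezzo
surface with $\rho(X)^\s=1$.
\end{lem}

\begin{proof}
We may assume that there is an equivariant conic bundle $X\to\P^1$ with
$\rho(X)^\s=2$. A fiber has anticanonical degree 2 over its residue field, so
it has at most two components. Since $n$ is odd, no power of $\s$ exchanges
them. The orbit of one component of a reducible fiber would therefore give
$\rho(X)^\s\ge3$. Thus $\rho(X)=2$. If $X$ is not an $\F_e$, it is a Del Pezzo
surface of degree 5 or 6 by Theorem~\ref{mfs}. By Lemma~\ref{structure} its
second extremal ray is spanned by an exceptional curve. This curve is
invariant, which contradicts minimality.
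\end{proof}

\subsection{Birational rigidity}

The next two statements are classical for smooth surfaces~\cite{Isk}. We check
that the proofs only need regularity.

Let $\phi:(X,\s)\rat(X',\s')$ be a birational map of minimal rational pairs,
with $\rho(X)^\s=1$. Let $M'$ be a very ample system $|-\nu K_{X'}|$ if
$\rho(X')^{\s'}=1$, and a ruling if $X'=\F_e$. Its strict transform $M$ on $X$
has class $-\mu K_X$, where $\mu d$ is a positive integer.

\begin{lem}\label{NF}
If $\phi$ is not an isomorphism, then $M$ has multiplicity $m>\mu$ along some
orbit of closed points. The degree $e$ of this orbit is less than $d$.
\end{lem}

\begin{proof}
Suppose that all multiplicities on $X$ are at most $\mu$. Then the same holds
at infinitely near points. On a resolution $Z$ of $\phi$, the class
$K_Z+M_Z/\mu$ is therefore represented by an effective divisor $D$ that is
exceptional over $X$. Pushing forward to $X'$ shows that $M'$ is not a ruling
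and that $\nu\ge\mu$.

The class $K_Z+M_Z/\nu$ is represented by an effective divisor $D'$ whose
support is the exceptional locus of $Z\to X'$. Pushing forward to $X$ gives
$\mu\ge\nu$. So $D\equiv D'$, and then $D=D'$ because both supports are
negative definite. Hence $\phi^{-1}$ is a morphism. It is an isomorphism since
$\rho(X')^{\s'}=1$.

Finally, $M$ has no fixed component, so $\mu^2d-m^2e\ge0$.
\end{proof}

\begin{prop}\label{rigid}
If moreover $K_X^2\le3$, then $(X',\s')\cong(X,\s)$.
\end{prop}

\begin{proof}
Suppose that $\phi$ is not an isomorphism. Let $Z$ be the blowup of the orbit
given by Lemma~\ref{NF}, with exceptional divisor $E$. The class
$-\mu K_Z=M_Z+(m-\mu)E$ is positive on every curve, so $Z$ is a Del Pezzo
surface of degree $d-e\in\{1,2\}$.

By Theorem~\ref{ring}, $Z$ is canonically a double cover of $\P(1,1,2)$ or
$\P^2$. The cover is separable, because a purely inseparable cover preserves
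the Picard number. Its involution $\iota$ commutes with $\s$ and acts as $-1$
on $K_Z^\perp$. So $\iota E\equiv-E-\frac{2e}{d-e}K_Z$. Composing $\phi$ with
$\iota$ replaces $\mu$ by $\mu-2e(m-\mu)/(d-e)<\mu$. After finitely many steps
we reach an isomorphism.
\end{proof}

\subsection{Cuspidal anticanonical curves}

We use the well-known construction of automorphisms from points on a cuspidal
cubic (see for instance~\cite{McM}). For $6\le r\le8$, let $\Lambda$ be the
Picard lattice of $\P^2(1^r)$, with its usual basis $H,E_1,\dots,E_r$. Let
$R=K^\perp$ be the root lattice and $W$ its Weyl group. Fix $\theta\in W$ of
order $n$, with centralizer $W_\theta$, and a root $\xi\in k$ of $\Phi_n$. Put
\[
V=\{\chi\in\Hom(R,k):\chi\circ\theta=\xi\chi\}.
\]
Let $U\subset\P(V)$ be the open set where $\chi$ vanishes on no root. The group
$W_\theta$ acts on $U$.

\begin{lem}\label{periods}
Consider triples $(X,C,\s)$ over $k$ with the following properties. The surface
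$X$ is a smooth Del Pezzo surface of degree $9-r$. The curve $C\in|-K_X|$ is
$\s$-invariant and is isomorphic over $k^s$ to the cubic $w^2=z^3$. The
automorphism $\s$ acts on $\Pic X_{k^s}$ by a conjugate of $\theta$, and on
$\Pic^0(C)\cong\G_a$ by $\xi$.

The isomorphism classes of such triples correspond to the $W_\theta$-orbits of
couples $(u,c)$, where $u\in U(k^s)$ and $c:\Gal(k^s/k)\to W_\theta$ is a
continuous homomorphism with $\gamma(u)=c(\gamma)^{-1}u$ for all $\gamma$. The
Galois action on $\Pic X_{k^s}$ is given by $c$.
\end{lem}

\begin{proof}
Work first over $k^s$. A marking $\Lambda\cong\Pic X$ presents $X$ as the
blowup of $r$ smooth points of the plane cubic $C$. So a marked couple $(X,C)$
amounts to a line bundle of degree 3 and $r$ smooth points on $C$, modulo
$\Aut(C)=\G_a\rtimes\G_m$. Restriction to $C$ defines
$\chi:R\to\Pic^0(C)=k^s$. Once the first point is moved to the origin, the
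remaining data are the values of $\chi$ on the basis $H-3E_1$, $E_i-E_1$ of
$R$, up to a common scalar.

The blowup is a Del Pezzo surface if and only if $\chi$ vanishes on no root.
Indeed, a $(-2)$-curve is disjoint from $C$, so $\chi$ kills its class.
Conversely, a root $\alpha$ on a Del Pezzo surface has $H^0(\alpha)=0$ and
$H^1(\alpha+K_X)=0$, so $\O_C(\alpha)$ has no section.

Marked couples have no automorphisms. Hence $\theta$ is induced by an
automorphism of $(X,C)$ acting by $\xi$ on $\Pic^0(C)$ if and only if
$\chi\circ\theta=\xi\chi$, and this automorphism is unique. The markings in
which $\s$ acts as $\theta$ form one $W_\theta$-orbit. The lemma follows by
Galois descent.
\end{proof}

\section{Proofs of Theorems A and B}

\subsection{The Picard lattice}

\begin{lem}\label{numerics}
Let $(X,\s)$ be a pair such that $X$ is a Del Pezzo surface with a rational
point and $\rho(X)^\s=1<\rho(X)$. Then $\rho(X)=1+(n-1)s$ for some $s\ge1$, and
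\begin{equation}\label{square}
n^s\,d\,\delta(X)\ \text{ is a square.}
\end{equation}
If $X$ contains an exceptional curve of degree $m$, then $nm/d$ is an integer.
This integer is odd when $n=3$.
\end{lem}

\begin{proof}
The characteristic polynomial of $\s$ on $K_X^\perp$ is $\Phi_n^s$ for some
$s$, so $\s-\s^{-1}$ has determinant $n^s$ there. The form
$\alpha\cdot(\s-\s^{-1})\beta$ on $K_X^\perp$ is alternating, so its
determinant is a square. This gives~\eqref{square}, since the discriminant of
$K_X^\perp$ is $d\,\delta(X)$ up to squares.

As $\rho(X)\ge3$, Lemma~\ref{structure} shows that $d\le7$ and that $K_X$ is
primitive. For an exceptional curve $E$ of degree $m$ we thus have
$\sum_{i=0}^{n-1}\s^iE\sim-aK_X$ with $a\in\Z$, and $nm=ad$. If $n=3$,
intersecting with $E$ gives $am=-m+2E\cdot\s E$. Since $m$ divides
$E\cdot\s E$, the integer $a$ is odd.
\end{proof}

\begin{prop}\label{list}
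Under the hypotheses of Lemma~\ref{numerics}, either $X$ is rational and as in
one of the cases 2, 3, A1--A4 of Theorem~A, or $n=3$ and $X$ is one of the
irrational surfaces
\[
B_4(1),\qquad Y_3(1,1),\qquad B_4(3),\qquad B_4(1^3).
\]
\end{prop}

\begin{proof}
Write $X=Y(m_1,\dots,m_r)$ as in Lemma~\ref{structure}. Then
$d+\sum m_i=K_Y^2\le9$, and $\rho(Y)+r$ is odd and at least 3. We use the
identifications $\F_0(1)=\P^2(1,1)$ and, by Lemma~\ref{blowup},
$Y_5(1)=\P^2(5)$.

Let $n=3$. Each $m_i$ has the same 2-adic valuation as $d$, and $d\mid3m_i$.
This excludes $d=5$ and $d=7$. If $d=6$, it gives $X=\F_0(2)$. If $d=4$, it
gives $X=\F_0(4)$, which violates~\eqref{square}. If $d=2$, then
$m_i\in\{2,6\}$. So $X$ is either in A2 or is $B_4(2)$, and the latter
violates~\eqref{square}.

If $d=1$ or $3$, all $m_i$ are odd. Neither $25$ nor $49$ divides $\delta(X)$,
so by~\eqref{square} neither $5$ nor $7$ does. Thus $m_i\in\{1,3\}$ and $Y$ is
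not a $Y_5$. If $\rho(Y)=1$, then $r$ is even and $K_Y^2$ is odd. So either
$Y=\P^2$, which gives A1 and A3, or $X=Y_3(1,1)$. If $Y=\F_0$, then
$\sum m_i\in\{5,7\}$, so some $m_i$ equals 1 and we may take $Y=\P^2$ instead.
What remains is $B_4(1)$, $B_4(3)$, $B_4(1^3)$ and $B_2(1)$. The last of these
violates~\eqref{square}.

Now let $n\ge5$, so that $\rho(X)\ge5$ and $r\ge3$. If $d=n=5$, then
$X=\P^2(1^4)$. Otherwise $d$ divides every $m_i$, so $d\le2$. If $d=2$, then
$X=\F_0(2,2,2)$ and $n=5$, which violates~\eqref{square}. So $d=1$, and $(n,s)$
is $(5,2)$, $(5,1)$ or $(7,1)$. If $s=2$, then $X=\P^2(1^8)$. If $s=1$, then
$n\mid\delta(X)$. This is impossible for $n=7$, where $r\ge5$ forces $m_i\le4$.
For $n=5$ it leaves $Y_5(1^4)$, $\F_0(5,1,1)$ and $\P^2(5,1^3)$, all of which
are of the form $\P^2(5,1^3)$.
\end{proof}

The list in Theorem~A follows from Lemma~\ref{minimal}, Theorem~\ref{mfs} and
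Proposition~\ref{list}.

The rationality test in Theorem~B follows as well. A Del Pezzo surface with
$d\le3$ and $\rho=1$ is irrational. The four irrational surfaces of the
proposition have $(d,\rho,\delta)=(3,3,4)$, $(1,3,3)$, $(1,3,12)$ and
$(1,5,4)$, so they fail the test. The surfaces in A1--A4 pass it.

\subsection{The equations}

The automorphism $\s$ acts on the anticanonical ring
$\mathcal R=\bigoplus\mathcal R_j$. We may \emph{twist} this action,
multiplying it by $\lambda^j$ on $\mathcal R_j$, where $\lambda\in k$ and
$\lambda^n=1$. Let $F$ be the equation of $X$.

Suppose first that $n\ne p$. We choose the generators of each weight to span an
invariant subspace. Then $F$ is an eigenvector.

Let $d=3$. Up to twisting, the representation $\mathcal R_1$ is
$\tau\oplus1\oplus1$, which is the permutation in B1, or $\tau\oplus\tau$, or
$\mathrm{diag}(1,1,1,\omega)$. If $F$ is not invariant, then $\omega\in k$ and
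we can diagonalize. In the first case $F=zq(x,y)+w^2l(x,y)+cz^2w$, up to
exchanging $z$ and $w$, and $X$ is not regular where $z=w=q=0$. In the second
case $F$ has bidegree $(2,1)$ or $(1,2)$, so $X$ has a double line. In the
third case $w$ divides $F$. Hence $F$ is invariant.

Let $d=2$. Twist so that $w$, and hence $F$, is invariant. If the eigenvalues
on $\mathcal R_1$ are distinct, we get the permutation in B2. Otherwise $x$ and
$y$ have a common eigenvalue $\alpha\in k$. If $\alpha\ne1$, no monomial of
degree 2 or 4 in $x,y$ is invariant. Then $F=w^2+z(lw+f)$, where $l$ and $f$
are forms of degree 1 and 3 in $x,y,z$, and $X$ is not regular where
$w=z=f=0$. So $\alpha=1$.

Let $d=1$. Twist so that $z$ is invariant. Then $F$ and $w$ are invariant too.
If $n=3$, the eigenvalues on $\mathcal R_1$ are $(\omega,\omega^2)$,
$(1,\omega)$ or $(\omega,\omega)$. This gives the first three forms in B3,
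after a further twist in the last case. If $n=5$, diagonalize over $k^s$.
Regularity at $(0,1,0,0)$, if this point lies on $X$, requires one of the
monomials $y^3w$, $y^4z$, $xy^5$ to occur in $F$. If it does not lie on $X$,
then $y^6$ occurs. In all cases $x$ or $y$ is invariant. The other eigenvalue
then lies in $k$, and we get B4.

Now suppose that $n=p$. Then $F$ is automatically invariant. For $d=3$, the
three forms in B1 are the nontrivial Jordan types $(3,1)$, $(2,2)$, $(2,1,1)$.
For $d\le2$, complete the square in $w$. The line spanned by $w$ is then
canonical, so $w$ is invariant. For $d=2$, the two forms in B2 are the
nontrivial Jordan types on $\mathcal R_1$.

Let $d=1$ and $p=3$. If $\s$ is trivial on $\mathcal R_1$, we get the last form
in B3. Otherwise it acts on $\mathcal R_1$ as $\tau$. Then
$\mathrm{Sym}^2\mathcal R_1$ is a free $k[\s]$-module, so it is a direct
summand of $\mathcal R_2$ and $z$ can be chosen invariant. If $p=5$, we
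complete the cube in $z$. Then $z$ is invariant, and $\s$ is a nontrivial
unipotent map on $\mathcal R_1$. This proves Theorem~B.

\subsection{The last statement of Theorem A}

We apply Lemma~\ref{periods} over $k=\Q(e^{2\pi i/15})$. If $\theta$ fixes no
root, then $U\ne\emptyset$. Given $g\in W_\theta$, choose a surjection
$c:\Gal(k^s/k)\to\langle g\rangle$. By Hilbert's Theorem~90, the vectors
$\chi\in V\otimes k^s$ with $\gamma(\chi)=c(\gamma)^{-1}\chi$ form a
$k$-structure on $V\otimes k^s$, so they are Zariski dense. We obtain a pair
whose Galois action is generated by $g$. The cusp is a rational point. It
remains to choose $\theta$ and $g$.

For A1 and A3, let $c_1=(123)$ and $c_2=(456)$ permute the $E_i$. They are
rotations of two orthogonal root systems of type $A_2$. The roots orthogonal to
both form a system of type $A_2$ if $r=6$, and $A_2+A_2$ if $r=8$. Let $\theta$
be the product of $c_1c_2$ with rotations of order 3 of these further
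components. Then take $g=1$, $c_1$ and $c_1c_2$.

For A4, let $s=(12345)$, let $s'$ be a Coxeter element of the orthogonal system
of type $A_4$, and let $\theta=ss'$. Take $g=1$ and $g=s$.

For A2, identify $\Lambda$ with $\Pic\F_0(1^6)$, and let $c_1,c_2$ permute its
six exceptional classes as above. Let $c_3$ be a rotation of order 3 of the
system of type $A_2$ orthogonal to all $E_i-E_j$, and let $\theta=c_1c_2c_3$.
Then $R^\theta$ is spanned by $E_1+E_2+E_3-E_4-E_5-E_6$. This vector is not a
root, and it is negated by $\eta=(14)(25)(36)\in W_\theta$. The choices
$g=\eta$ and $g=\eta c_1c_2$ give $\F_0(2,2,2)$ and $\F_0(6)$. For
$g=\eta c_3$, the lattice $K_X^\perp$ has rank 2 and discriminant 12, while for
$\F_0(6)$ it has discriminant 3. By Proposition~\ref{list}, this last surface
is a $Y_6(2,2)$. Theorem~A is proved.

\section{Pairs of degree at least five}

The goal of this section is the following statement.

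\begin{prop}\label{high}
Every pair in cases 1--3 of Theorem~A is birational to one of Examples~C1--C4.
\end{prop}

\subsection{Ruled surfaces}

Let $X=\F_e$. Since $n$ is odd, $\s$ preserves a ruling. Let $k(x)$ be the
function field of its base.

Suppose that $\s$ acts nontrivially on $k(x)$. Then the generic fiber descends
to a conic over $k(x)^\s$. This conic splits over an extension of odd degree,
so it is split. Hence $k(X)=k(x,y)$ with $y$ invariant, which is Example~C1.

Otherwise $\s\in\PGL_2(k(x))$. As $n$ is odd, $\s$ lifts to a matrix of order
$n$ and determinant 1. Its trace is algebraic over $k$, so it lies in $k$. The
matrix is conjugate to its companion matrix, which is constant. This is again
Example~C1.

\subsection{The plane}

If $\s$ fixes a rational point of $\P^2$, we blow it up and obtain $\F_1$.
Otherwise $\s$ lifts to a matrix $M$ with irreducible characteristic polynomial
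and $M^n=a\in k^*$.

If $n\ne3$, then $(\det M)^n=a^3$ shows that $a$ is an $n$-th power, so we may
assume $a=1$. Then $k[M]=k(\zeta)$ is a cubic field, and $\s$ is a translation
of the torus $R_{k(\zeta)/k}\G_m/\G_m$. This is Example~C3.

If $n=3$, then $a$ is not a cube, and in suitable coordinates
$\s(x_0,x_1,x_2)=(x_1,x_2,ax_0)$. With $x=x_1/x_0$ and $y=x_2/x_1$, this is
Example~C4 for $S=\G_m$.

\subsection{Quadrics}

Let $X=\{q=0\}\subset\P^3$ with $\rho(X)=1$. If $\s$ fixes a rational point of
$X$, projection from that point reduces us to the plane. So assume that it does
not. Since $n$ is odd, $\s$ lifts to an isometry $M$ of $q$ of order $n$. The
subspaces $V_0=\ker(M-1)$ and $V_1=\mathrm{im}(M-1)$ of $k^4$ are orthogonal.
If $n=p$, a nonzero vector of $V_0\cap V_1$ would give a fixed rational point.
So $n\ne p$ and $k^4=V_0\oplus V_1$.

The polar form of $q$ can have a nonzero radical only if $p=2$. On the radical
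$q$ is additive, and it is anisotropic since $X$ is regular. So $q$ is
injective there, and the radical lies in $V_0$. Thus $V_1$ is nondegenerate,
and its eigenvalues come in pairs $\alpha,\alpha^{-1}$. Eigenvectors in $V_1$
are isotropic, so $t\ne1$. This leaves $(t,\dim V_1)=(2,2)$, $(2,4)$ or
$(4,4)$.

In the first case $V_1\cong k(\zeta)$, with $M$ acting as $\zeta$ and $q$ a
multiple of the norm. On $V_0$ the form $q$ is anisotropic, so it is a multiple
of the norm of a quadratic extension $L$. A rational point $(u,v)$ of $X$ has
$u,v\ne0$. Rescaling by $u$ and $v$ gives the equation of $Q_L$. Moreover
$L\not\cong k(\zeta)$, because $X$ contains no line. This is Example~C2.

In the second case, choose one eigenvalue from each pair. The corresponding
eigenspaces span an isotropic plane over $k(\zeta)$ that is complementary to
its conjugate. So $X$ contains a pair of disjoint conjugate lines. Their sum
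has square zero, which contradicts $\rho(X)=1$.

In the third case, the Galois group permutes the four eigenlines cyclically.
They are the vertices of a quadrangle of lines on $X_{k^s}$. The complement of
the quadrangle contains all rational points of $X$, and it is the torus of
Example~C3 with $\s$ acting by translation.

Passing to a minimal model does not decrease $K_X^2$. We have therefore shown
that \emph{every rational pair with $K_X^2\ge8$ is birational to one of
Examples~C1--C4}.

\subsection{Degree six, order three}

Suppose first that $X$ is a $Y_6$, and pick a rational point. If it is fixed,
Lemma~\ref{blowup} takes us equivariantly to a quadric.

If it is not fixed, blow up its orbit. By Lemma~\ref{blowup} we get a Del Pezzo
surface $Z$. Its invariant Picard lattice is $\Z A\oplus\Z E$, with $A^2=6$ and
$E^2=-3$, and has no isotropic vector. So the second invariant ray contracts an
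orbit $aA-bE$ of exceptional curves, with $a>0$. Its total degree satisfies
\[
m=6a-3b=3b^2-6a^2\le6.
\]
The only solution is $(a,b,m)=(2,3,3)$. Since $3\nmid a$, the orbit consists of
a single curve. The resulting pair has degree 6, $\rho=3$ and $\rho^\s=1$. So
it is as in case~2.

Now let $X=\F_0(2)$, and let $L$ be the residue field of the center. The center
maps to a point of degree 2 on each factor. Identify both factors with $\P(L)$,
so that these points become $\{N_{L/k}=0\}$. The complement of this point is
the group $S=R_{L/k}\G_m/\G_m$. It is a torus if $L$ is separable, and it is
killed by 2 otherwise. After conjugating one factor if necessary, the center is
the base locus of the multiplication $\P(L)\times\P(L)\rat\P(L)$.

Thus $x$, $y$ and $xy$ define three conic bundles $X\to\P(L)$. Each has exactly
one reducible fiber, which lies over $\{N_{L/k}=0\}$. The fiber classes $F_i$
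form a basis of $\Pic X$, with $F_i\cdot F_j=1$ for $i\ne j$ and
$-K_X=\sum F_i$. They are the only classes with $F^2=0$ and $K_X\cdot F=-2$.
So $\s$ permutes them cyclically.

An automorphism of $\P(L)$ preserving $S$ has the form $u\mapsto cu^{\pm1}$.
Hence the maps $x_i=x\circ\s^i$ satisfy a relation
$x_0x_1^{\epsilon}x_2^{\epsilon'}=a$, with $a\in S(k)$ and
$\epsilon,\epsilon'=\pm1$, and $(x_0,x_1)$ is birational onto $S\times S$. If
$S$ is a torus, applying $\s$ to the relation gives
$(\epsilon',1,\epsilon)=\pm(1,\epsilon,\epsilon')$, so $\epsilon=\epsilon'=1$.
If $S$ is killed by 2, the signs do not matter. In both cases $\s$ becomes
\[
(x,y)\mapsto(y,ax^{-1}y^{-1}).
\]

If $a$ is not a cube, then $S$ is a torus and we have Example~C4. If $a=b^3$,
blow up the fixed point $(b,b)$ and contract the strict transforms of the three
fibers through it. This gives a pair with $K^2=8$.

\subsection{Degree six, order at least five}

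Here $X$ is a $Y_6$. The automorphism $\s$ acts trivially on $\Pic X_{k^s}$,
because $K_X^\perp$ has rank at most 3 there.

We claim that $X$ is smooth. By Lemma~\ref{blowup}, $X(1)$ is the blowup of a
quadric $Q$ at a point $z$ of degree 3. If $X$ is not smooth, then either $p=3$
and $z$ is inseparable, or $p=2$ and $Q_{\bar k}$ is a cone.

In the first case $\rho(X_{k^s})=2$. Since $k^s$ has no quadratic extension,
Lemma~\ref{structure} gives $X_{k^s}=\P^2(3)$. In the second case
$\rho(X_{k^s})=3$, and $z$ splits into points $z_1,z_2,z_3$. The pencils of
plane sections through $z_1,z_2$ and through $z_1,z_3$ both contract the curve
$E$, which is the plane section through all three points. They present
$X_{k^s}$ as $\F_0(2)$.

So $\s$ is induced by an automorphism of $\P^2$, or by two automorphisms of
$\P^1$. Each of them fixes a purely inseparable point of degree $p$ that spans
$\P^{p-1}$. A matrix $M$ representing it satisfies $Mv=\lambda v$, where the
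coordinates of $v$ are linearly independent over $k^s$ and $\lambda^p\in k^s$.
Hence $M^p$ is scalar. This contradicts $n\ge5$ and proves the claim.

It follows that $\s\in T(k)$, where $T=\Aut^0(X)$ is a torus. All curves on $X$
have anticanonical degree divisible by 6. So the Galois group is transitive on
the six lines of $X_{k^s}$, and their complement contains every rational point.
That complement is therefore isomorphic to $T$.

Let $\Gamma$ be the image of the Galois group in $\GL(N)$, where $N$ is the
cocharacter lattice. It is a subgroup of order 6 or 12 of the symmetry group of
the hexagon, and it acts faithfully on $N/nN$. The point $\s\in N\otimes\mu_n$
determines a line in $N/nN$ on which the Galois group acts by the inverse of
the cyclotomic character. By Maschke's theorem, $\Gamma$ is abelian. So it is
the rotation group of order 6, which acts faithfully on that line. Thus $t=6$,
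and we have Example~C3.

\subsection{Degree five}

\begin{lem}
If a rational $Y_5$ has a nontrivial automorphism, then it is smooth.
\end{lem}

\begin{proof}
Let $X$ be a rational $Y_5$ that is not smooth, and let $\s\ne1$ be an
automorphism. The field $k$ is infinite, so there is a rational point $x$ with
$x'=\s x\ne x$. By Lemma~\ref{blowup}, the blowup of $x$ is also the blowup of
$\P^2$ at a point $z$ of degree 5. The exceptional curve $E$ over $x$ maps to a
smooth conic $C$ through $z$. Since $X$ is not smooth, $p=5$ and $k(z)$ is
purely inseparable. The point $x'$ similarly gives $(C',z')$, and $\s$ induces
an isomorphism $(C,z)\cong(C',z')$.

View $x'$ as a point of $\P^2\setminus C$ and blow it up as well, with
exceptional curve $E'$. Let $\pi:C\to E'$ be the projection from $x'$. Let $F$
be the strict transform of the cone over $z$ with vertex $x'$. It is an
exceptional curve of class $3A-5E-5E'$, so it depends symmetrically on $x$ and
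$x'$. The point $F\cap E$ is the image of $z$ under the involution of the
double cover $\pi$. Hence $(E,F\cap E)\cong(C,z)$. By symmetry,
$(C',z')\cong(E',F\cap E')=(E',\pi(z))$.

We obtain an isomorphism $\psi:C\to E'$ with $\psi(z)=\pi(z)$. Since $k(z)$ has
no nontrivial automorphism over $k$, the maps $\psi$ and $\pi$ agree on the
scheme $z$, which has length 5. But two maps $\P^1\to\P^1$ of degrees 1 and 2
agree on a scheme of length 3. This is a contradiction.
\end{proof}

So a surface $X$ of degree 5 in Theorem~A is smooth. The group $\Aut(X_{k^s})$
is the symmetric group on the five conic bundle structures. Since
$\rho(X)^\s=1$, the centralizer of $\s$ is transitive on them. Hence $\s$ is a
5-cycle.

Over $k^s$ we may therefore write $\s(x,y)=(y,(1+y)/x)$. The complement of the
ten lines is $xy(1+x)(1+y)(1+x+y)\ne0$, and the conic bundles are the maps
$x\circ\s^i$. No point on a line is fixed, because no line is invariant and at
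most two lines pass through a point. So the fixed points are given by $x=y$,
$x^2=x+1$. There are one or two of them, and they are defined over $k^s$.

If one of them is rational, blow it up and contract the five conics through it.
This gives a pair with $K^2=9$. Otherwise there are two conjugate fixed points,
and each conic bundle separates them. Their blowup is then a smooth cubic
surface. Contracting the five lines that meet both exceptional lines gives a
pair with $K^2=8$. Proposition~\ref{high} is proved.

\section{Two birational invariants}

\subsection{Counting fixed points}

Assume that $t=2$. In particular $n\ne p$, and $\Gal(k(\zeta)/k)$ acts on
$\mu_n$ by inversion. Fix a quartic field extension $F/k$ containing $\zeta$.
Fix also a function $h$ from the primitive $n$-th roots of unity to $\Z/2$ such
that
\[
h(\alpha^{-1})=h(\alpha)+1.
\]

The fixed scheme of a pair is regular, since the action can be linearized on
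completed local rings. At an isolated point $x$ of the fixed scheme, let
$\alpha,\beta\ne1$ be the eigenvalues of $\s$ on
$\mathfrak m_x/\mathfrak m_x^2$. As elements of $k(\zeta)$, they are defined up
to simultaneous inversion. If $\zeta\notin k(x)$, then $\beta=\alpha^{-1}$. Put
\[
i(x)=\begin{cases}
h(\alpha)+h(\beta)+1&\text{if }k(x)\cong F,\\
h(\alpha)+h(\alpha^2)&\text{if }\zeta\notin k(x)\text{ and }k(x)(\zeta)\cong F,\\
0&\text{otherwise.}
\end{cases}
\]
These values are well defined. Let $I_{F,h}(X,\s)\in\Z/2$ be the sum of all
$i(x)$, plus the number of irreducible fixed curves $C$ with
$H^0(\O_C)\cong F$.

\begin{prop}\label{count}
$I_{F,h}$ is a birational invariant of pairs.
\end{prop}

\begin{proof}
Blowing up an orbit outside the fixed scheme does not change the fixed scheme.
So consider the blowup of a point $x$ of the fixed scheme.

If $x$ lies on a fixed curve, then $\zeta\in k(x)$. The curve is unchanged, and
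one new isolated point appears. It has residue field $k(x)$ and eigenvalues
$\beta,\beta^{-1}$, so it contributes 0.

Let $x$ be isolated, with $\zeta\in k(x)$. If $\alpha=\beta$, it is replaced by
the fixed curve $\P^1_{k(x)}$, which has the same contribution. If
$\alpha\ne\beta$, it is replaced by two points with residue field $k(x)$ and
eigenvalues $(\alpha,\beta/\alpha)$ and $(\alpha/\beta,\beta)$. Their
contributions add up to $i(x)$, because $h(\beta/\alpha)+h(\alpha/\beta)=1$.

If $\zeta\notin k(x)$, then $x$ is replaced by one point with residue field
$k(x)(\zeta)$ and eigenvalues $(\alpha,\alpha^{-2})$. Its contribution is
$i(x)$, because $h(\alpha^{-2})+1=h(\alpha^2)$.
\end{proof}

\subsection{The Amitsur subgroup}

Let $\mathcal L$ be a line bundle on $X$ with an isomorphism
$\s^*\mathcal L\cong\mathcal L$. The $n$-th iterate of this isomorphism is a
scalar. We obtain a homomorphism $\Pic(X)^\s\to k^*/k^{*n}$, whose image is
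denoted by $\Am(X)$ (compare~\cite{BCDP}).

The homomorphism kills classes of invariant divisors, so $\Am(X)$ is unchanged
by blowing up an orbit. It is thus a birational invariant of the pair. It is
trivial if $\s$ fixes a rational point. If $k'/k$ is a separable quadratic
extension, then $\Am(X)$ injects into $\Am(X_{k'})$, because $n$ is odd.

\begin{prop}\label{amitsur}
Let $n=3$, and let $k'/k$ be a finite separable extension. In Examples~C1
and~C2, the group $\Am(X_{k'})$ is trivial. In Example~C4 it is generated by
$a\in S(k')\cong k'^*$ if $k'$ splits $S$, and it is trivial otherwise.
\end{prop}

\begin{proof}
Examples~C1 and~C2 have a fixed point defined over $k'(\zeta)$.

If $k'$ splits $S$, then Example~C4 is the automorphism
$(x_0,x_1,x_2)\mapsto(x_1,x_2,ax_0)$ of $\P^2_{k'}$. The cube of this matrix is
the scalar $a$.

If $k'$ does not split $S$, let $k''/k'$ be the splitting field. Then
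$\Am(X_{k'})$ injects into the Galois invariant part of
$\langle a\rangle\subset k''^*/k''^{*3}$. This part is trivial, since the
conjugate of $a$ is $a^{-1}$.
\end{proof}

\section{Proofs of Theorems C, D and E}

\subsection{Proof of Theorem D}

Statement D5 is Proposition~\ref{rigid}.

\emph{Case D1.} If $n=p$, all elements of order $n$ of $\PGL_2(k)$ are
conjugate. If $n\ne p$, each of them is conjugate to a power of $g$, and $g$ is
a translation of a one-dimensional torus $S\subset\P^1$. For $j$ prime to $n$,
the translations $(g,1)$ and $(g^j,1)$ of $S\times S$ are conjugate under
$\GL_2(\Z)$.

\emph{Case D2.} The fixed scheme of $Q_L$ consists of two points. The point
$u=0$ has residue field $k(\zeta)$. The point $v=0$ has residue field $L$ and
eigenvalues $\zeta^{\pm1}$. Therefore
\begin{equation}\label{value}
I_{F,h}(Q_L,\s)=\begin{cases}
h(\zeta)+h(\zeta^2)&\text{if }F\cong L(\zeta),\\
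0&\text{otherwise.}
\end{cases}
\end{equation}
The function $h\mapsto h(\zeta)+h(\zeta^2)$ is not identically zero, so
$L(\zeta)$ is an invariant.

The same function determines $\{\zeta,\zeta^{-1}\}$. This is clear for $n=3$.
For $n\ge5$, the function depends exactly on the values of $h$ on the two
couples $\zeta^{\pm1}$ and $\zeta^{\pm2}$. A root other than $\zeta^{\pm1}$ can
give the same two couples only if it is $\zeta^{\pm2}$ and $n=5$. In that case
$h(\zeta^2)+h(\zeta^4)=h(\zeta)+h(\zeta^2)+1$, so the functions still differ.

Conversely, conjugating $v$ exchanges $\zeta$ and $\zeta^{-1}$. Suppose that
$L(\zeta)\cong L'(\zeta)$ and $L\not\cong L'$. Then $L$, $L'$ and $k(\zeta)$
are the three quadratic subfields of a Galois biquadratic extension. Project
$Q_L$ and $Q_{L'}$ to the line $\P(k(\zeta))$, on whose function field $k(x)$
the automorphism acts faithfully. The generic fibers are conics with Brauer
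classes $(L/k,f)$ and $(L'/k,f)$, where $f$ is the norm of $v$ in an affine
chart. These classes differ by $(k(\zeta)/k,f)=0$. Restriction from $k(x)^\s$
to $k(x)$ is injective on classes of order 2. So the descended conics over
$k(x)^\s$ are isomorphic, and the two pairs are birational.

\emph{Case D3.} Translations in one $\Aut(T)$-orbit are conjugate. For $n\le7$
there is a single orbit, so assume $n\ge11$. Let $X\supset T$ be the
compactification of Example~C3, of degree $d=9$, $8$ or $6$. Let $\phi:X\rat X$
conjugate one translation $\s$ to another.

If $\s$ fixed a side of the boundary $t$-gon pointwise, it would fix all sides
by Galois symmetry, and it would be trivial. So the fixed scheme is the closed
point of degree $t$ formed by the vertices. Every other orbit has degree at
least $n>d$.

If $\phi$ is not an isomorphism, Lemma~\ref{NF} thus gives multiplicity $m>\mu$
at the vertices. Intersecting $M$ with the boundary yields $2mt\le\mu d$, which
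forces $t=3$. In that case the inversion of $T$ is the quadratic transformation
centered at the vertices. Composing with it replaces $\s$ by $\s^{-1}$ and
$\mu$ by $2\mu-m<\mu$.

We may therefore assume that $\phi$ is an isomorphism. It preserves the
vertices, hence the boundary. So its restriction to $T$ is an element of
$\Aut(T)$ followed by a translation.

\emph{Case D4.} The maps $(x,y)\mapsto(bx,by)$ and
$(x,y)\mapsto(x^{-1},y^{-1})$ replace $a$ by $ab^3$ and by $a^{-1}$.
Conversely, let $k'$ be the splitting field of $S$. The map
$S(k)/S(k)^3\to k'^*/k'^{*3}$ is injective, since $[k':k]\le2$. By
Proposition~\ref{amitsur}, $k'$ is the smallest separable extension over which
the Amitsur subgroup is nontrivial, and that subgroup is $\langle a\rangle$.
This proves Theorem~D.

\subsection{Proof of Theorem C}

By Theorem~A and Proposition~\ref{high}, every element of order $n$ is
conjugate to one of the examples. It remains to separate them.

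Examples~C1--C4 have minimal models with $K^2\ge6$, so
Proposition~\ref{rigid} separates them from C5. Example~C3 requires $t\ge3$,
while C1, C2 and C4 require $t\le2$. Proposition~\ref{amitsur} separates C4
from C1 and C2. Finally, if $t=2$, the fixed scheme of C1 is a projective line
over $k(\zeta)$. So all the invariants $I_{F,h}$ vanish on C1, and
by~\eqref{value} they do not all vanish on C2.

\subsection{Proof of Theorem E}

Let $(X,\s)$ be as in A4. By B4, the equation of $X$ is
\[
F_0(x,z,w)=xy^5\quad(p\ne5),\qquad F_0(x,z,w)=x(y^5-x^4y)\quad(p=5).
\]
The term containing $y$ must occur, by regularity at $(0,1,0,0)$. The curve
$C=\{x=0\}$ is a cuspidal cubic whose cusp is a rational point.

The surface $X$ is smooth. For $p\ne5$, the centers in A4 are separable. For
$p=5$, use the derivative in $y$ off $C$, and regularity at the cusp.

The automorphism $\s$ acts on $\Pic^0(C)$ by a root $\xi\in k$ of $\Phi_5$. The
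curve $C$ is determined by the pair: the only other invariant member of
$|-K_X|$ is $y=0$ for $p\ne5$, and that curve is fixed pointwise. The quotient
of $X\setminus C$ by $\s$ is $\mathbb A^2$, so $\s$ fixes no nonzero vector of
the root lattice $R$ of type $E_8$.

We use the following facts from \cite[Theorem~4.2]{Sp} and~\cite{ST}. The
elements of order 5 of $W$ with no nonzero fixed vector form one conjugacy
class, that of the element $\theta=ss'$ of Section~4.3. The centralizer
$W_\theta$ acts faithfully on a complex eigenplane of $\theta$ as the
reflection group with degrees 20 and 30. It equals
$\langle\theta\rangle\times\SL_2(\Fq_5)$, and
$W_\theta/\langle-\theta\rangle=\Alt$. Its reflections have order 5. There are
12 mirrors, whose pointwise stabilizers are the conjugates of
$\langle s\rangle$. The normalizer of $\langle s\rangle$ therefore has order
50, so it is $\langle-\theta\rangle\times\langle s\rangle$.

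We now describe the set $U$ of Lemma~\ref{periods}. The lattice $R$ is free of
rank 2 over $\Z[\theta]\cong\Z[e^{2\pi i/5}]$, so $\P(V)=\P^1_k$. The group
$\Alt$ acts faithfully on it. Otherwise the perfect group $\SL_2(\Fq_5)$ would
act trivially on the reduction of $R$ modulo a prime of $\Z[\theta]$. This is
impossible, because the kernel of reduction in a finite group is trivial or a
$p$-group.

The fixed lattices of the 12 conjugates of $\langle s\rangle$ are of type $A_4$
and meet pairwise in 0. So they contain all $240=12\cdot20$ roots. Each of them
is a direct summand of rank 1 of the $\Z[\theta]$-module $R$, and is generated
by any one of its roots. Hence $\P^1\setminus U$ is the $\Alt$-orbit of a
single rational point, which is fixed by $s$. If $p\ne5$, the two fixed points
of $s$ are exchanged by its dihedral normalizer in $\Alt$. If $p=5$, there is
only one. So $\P^1\setminus U=\Delta$, and this set consists of 12 or 6
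rational points.

By Proposition~\ref{list} and Theorem~\ref{mfs}, the surface attached to
$(u,c)$ is rational if and only if $\rho(X)>1$. This means that the image of
$c$ fixes a nonzero vector of $R$, or equivalently of the eigenplane. So that
image is trivial or conjugate to $\langle s\rangle$. By D5, it remains to
classify such couples up to $W_\theta$.

If $c$ is trivial, we get $X=\P^2(1^8)$ and the set $U(k)/\Alt$.

If $c$ has image $\langle s\rangle$, we get $X=\P^2(5,1^3)$. Since
$\langle s\rangle$ acts freely on $U$, the point $u$ determines $c$. The
normalizer of $\langle s\rangle$ acts on $U$ through $\langle s\rangle$. So the
classes correspond to the rational points of $U/\langle s\rangle$ that do not
lift to $U(k)$. In a suitable coordinate, $s$ is $u\mapsto\xi^ju$ if $p\ne5$,
and $u\mapsto u+1$ if $p=5$. The quotient map is then $P$. As $\Delta$ consists
of rational points, we obtain the set $k\setminus P(k)$.

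Finally, let $k$ have $q$ elements. Example~C2 does not occur, and Examples~C1
and~C3 together contribute exactly one class of order 5. If
$q\not\equiv0,1\pmod5$, then $\Phi_5$ has no root in $k$, and there is no other
class.

In the remaining cases we count orbits by Burnside's lemma. The 15 involutions
and the 20 elements of order 3 of $\Alt$ lift to non-scalar maps of $V$ with
characteristic polynomials $\lambda^2+1$ and $\lambda^2+\lambda+1$. So they
have $1+\epsilon_4$ and $1+\epsilon_3$ rational fixed points, respectively.

If $q\equiv1\pmod5$, there are four roots $\xi$, and $U(k)$ has $q-11$ points.
The stabilizers of points of $\Delta$ have order 5. The total is
\[
1+4\left(\frac{4(q-1)}5+
\frac{q-11+20(1+\epsilon_3)+15(1+\epsilon_4)}{60}\right).
\]
If $p=5$, there is one root $\xi$, and $U(k)$ has $q-5$ points. The six points
of $\Delta$ have dihedral stabilizers of order 10, so they account for both
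fixed points of every involution. The total is
\[
1+\frac{4q}5+\frac{q-5+20(1+\epsilon_3)}{60}.
\]
These are the numbers stated in Theorem~E. \qed

\begin{thebibliography}{99}

\bibitem{BB} L.~Bayle and A.~Beauville, \emph{Birational involutions of
$\P^2$}, Asian J. Math. \textbf{4} (2000), 11--17.

\bibitem{BeBl} A.~Beauville and J.~Blanc, \emph{On Cremona transformations of
prime order}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 257--259.

\bibitem{BFSZ} F.~Bernasconi, A.~Fanelli, J.~Schneider and S.~Zimmermann,
\emph{Explicit Sarkisov program for regular surfaces over arbitrary fields and
applications}, arXiv:2404.03281.

\bibitem{BT} F.~Bernasconi and H.~Tanaka, \emph{Geometry and arithmetic of
geometrically integral regular del Pezzo surfaces}, arXiv:2408.11378.

\bibitem{Bl} J.~Blanc, \emph{Elements and cyclic subgroups of finite order of
the Cremona group}, Comment. Math. Helv. \textbf{86} (2011), 469--497.

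\bibitem{BCDP} J.~Blanc, I.~Cheltsov, A.~Duncan and Yu.~Prokhorov, \emph{Finite
quasisimple groups acting on rationally connected threefolds}, Math. Proc.
Cambridge Philos. Soc. \textbf{174} (2023), 531--568.

\bibitem{CMYZ} I.~Cheltsov, F.~Mangolte, E.~Yasinsky and S.~Zimmermann,
\emph{Birational involutions of the real projective plane}, J. Eur. Math. Soc.
\textbf{28} (2026), 3653--3711.

\bibitem{dF} T.~de~Fernex, \emph{On planar Cremona maps of prime order}, Nagoya
Math. J. \textbf{174} (2004), 1--28.

\bibitem{Do} I.~Dolgachev, \emph{On elements of order $p^s$ in the plane
Cremona group over a field of characteristic $p$}, arXiv:0811.1390.

\bibitem{DD} I.~Dolgachev and A.~Duncan, \emph{Automorphisms of cubic surfaces
in positive characteristic}, Izv. Math. \textbf{83} (2019).

\bibitem{DI1} I.~Dolgachev and V.~Iskovskikh, \emph{Finite subgroups of the
plane Cremona group}, in: Algebra, Arithmetic, and Geometry, Vol.~I, Progr.
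Math. \textbf{269}, Birkh\"auser, 2009, 443--548.

\bibitem{DI2} I.~Dolgachev and V.~Iskovskikh, \emph{On elements of prime order
in the plane Cremona group over a perfect field}, Int. Math. Res. Not. (2009),
3467--3485.

\bibitem{DM} I.~Dolgachev and G.~Martin, \emph{Automorphisms of del Pezzo
surfaces in odd characteristic}, J. Lond. Math. Soc. \textbf{109} (2024).

\bibitem{HW} F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with
ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem{Isk} V.~Iskovskikh, \emph{Factorization of birational maps of rational
surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51}
(1996), 585--652.

\bibitem{KPT} M.~Kontsevich, V.~Pestun and Yu.~Tschinkel, \emph{Equivariant
birational geometry and modular symbols}, J. Eur. Math. Soc. \textbf{25}
(2023), 153--202.

\bibitem{Li} J.~Lipman, \emph{Desingularization of two-dimensional schemes},
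Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem{McM} C.~McMullen, \emph{Dynamics on blowups of the projective plane},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 49--89.

\bibitem{Re} M.~Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst.
Math. Sci. \textbf{30} (1994), 695--727.

\bibitem{Se} J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the
finite subgroups of the Cremona group of rank 2 over an arbitrary field}, Mosc.
Math. J. \textbf{9} (2009).

\bibitem{ST} G.~C.~Shephard and J.~A.~Todd, \emph{Finite unitary reflection
groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{Ta} H.~Tanaka, \emph{Minimal model program for excellent surfaces},
Ann. Inst. Fourier \textbf{68} (2018), 345--376.

\bibitem{Tr} A.~Trepalin, \emph{Quotients of cubic surfaces},
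arXiv:1506.05138.

\bibitem{Ya} E.~Yasinsky, \emph{Subgroups of odd order in the real plane
Cremona group}, J. Algebra \textbf{461} (2016), 87--120.

\bibitem{Zh} D.-Q.~Zhang, \emph{Automorphisms of finite order on rational
surfaces}, with an appendix by I.~Dolgachev, J. Algebra \textbf{238} (2001),
560--589.

\end{thebibliography}

\end{document}
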